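\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\EA}{\mathrm{EA}}
\newcommand{\PRA}{\mathrm{PRA}}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\IS}{\mathrm{I}\Sigma}
\newcommand{\Sot}{\mathsf{S}^1_2}
\newcommand{\IL}{\mathbf{IL}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\pr}[1]{\mathsf{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Interpretability in extensions of $\PRA$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how the interpretability logic $\IL(T)$ depends on the theory $T$. The two classical completeness theorems give the decidable logics $\IL\pr{M}$ and $\IL\pr{P}$, and adding a true axiom to $T$ does not affect them. We show that $\PRA$ behaves very differently: there is a single theorem $\theta$ of $\IS_1$ for which $\IL(\PRA+\theta)$ is $\Pi^0_2$-complete. So the interpretability logic of a sound arithmetical theory need not be decidable, or even recursively axiomatizable. The proof works with instances of Beklemishev's principle. We also construct a theory between $\IS_1$ and $\PA$ that satisfies a consistency form of Zambella's principle for all formulas. None of its consistent finite extensions has an Orey sentence, and its logic is not contained in $\IL\pr{MP}$.
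\end{abstract}

\section{Introduction}

The interpretability logic $\IL(T)$ of a theory $T$ collects the schematic laws that $T$ proves about provability and about interpretability between its own finite extensions. The laws that mention provability alone hardly depend on $T$. By Solovay's theorem they form the logic $\mathbf{GL}$ for every sound r.e.\ extension of elementary arithmetic $\EA$ (see \cite{AB}). The laws of $\Pi_1$-conservativity are almost as uniform: Beklemishev and Visser \cite{BV} showed that they are the same for all sound reasonable theories containing parameter-free $\Pi_1$-induction.

For interpretability there are two classical completeness theorems. Sound theories with full induction have the logic $\IL\pr{M}$ (Berarducci \cite{Ber}, Shavrukov \cite{Sha88}). Sound finitely axiomatized arithmetics with superexponentiation have the logic $\IL\pr{P}$ (Visser \cite{Vis90}). Both logics are finitely axiomatized and decidable. Kalsbeek \cite{Kal} studied the case of $\EA$. The standard example of a theory that is neither finitely axiomatizable nor essentially reflexive is $\PRA$. B\'{\i}lkov\'a, de Jongh and Joosten \cite{BJJ} examined two of its principles, those of Beklemishev and Zambella; see also \cite{IJ,Joo}. A recent account of the subject is \cite{JMV}.

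\medskip

Behind this work lies a general question. Is there, for every reasonable theory, a completeness theorem waiting to be found? We show that there is not, and that the failure occurs one axiom away from $\PRA$.

\begin{quote}
\emph{There is a theorem $\theta$ of $\IS_1$ such that $\IL(\PRA+\theta)$ is $\Pi^0_2$-complete} (Theorem \ref{main} and Corollary \ref{complete}).
\end{quote}

This is the highest complexity that the definition of $\IL(T)$ allows. It excludes a complete calculus, and it excludes completeness for any r.e.\ class of finite frames. Yet $\PRA+\theta$ is sound, is mutually interpretable with $\PRA$, has the same $\Pi_2$ theorems as $\PRA$, and is taken with its ordinary provability predicate. We know of no earlier sound theory whose interpretability logic was shown to be undecidable.

\medskip

One might still hope that all these logics lie within the region marked out by $\pr{M}$ and $\pr{P}$. The principles studied in \cite{BJJ}, for instance, follow from $\pr{M}$. This fails too. An \emph{Orey sentence} for $U$ is a sentence $\omega$ such that $U$ interprets both $U+\omega$ and $U+\neg\omega$. Theories in both classical classes have such sentences.

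\begin{quote}
\emph{There is an r.e.\ theory between $\IS_1$ and $\PA$ no consistent finite extension of which has an Orey sentence. Its interpretability logic contains a principle that does not follow from $\pr{M}$ and $\pr{P}$ together} (Theorem \ref{zam} and Corollary \ref{orey}).
\end{quote}

Both theories are built for the purpose. We do not determine $\IL(\PRA)$ itself, and our results say nothing about its decidability.

Several ingredients have a history. Coding a set of numbers by iterated consistency statements goes back to Artemov's work on provability logics relative to a second theory (see \cite{AB}). That the non-reflexive finite extensions of $\PRA$ obstruct $\pr{M}$ is discussed in \cite{Vis98,BJJ}. Lemma \ref{cut} is a form of the argument for Friedman's theorem on faithful interpretability, as presented by Visser \cite{Vis05}. Axioms that speak about shorter and shorter cuts occur in Kraj\'{\i}\v{c}ek \cite{Kra}. There they assert inconsistency, whereas ours assert consistency and are true. For recent work on Kraj\'{\i}\v{c}ek's theories and self-interpretations, which we do not use, see \cite{Vis26}.

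\section{Arithmetic}

Theories are in the language of arithmetic and come with a polynomial-time set of axioms. We identify a sentence with the theory it axiomatizes. Both $\EA$ and $\IS_1$ are finitely axiomatizable \cite{HP}, and $\iota$ denotes a single axiom for $\IS_1$. A formula is \emph{elementary} if its quantifiers are bounded by terms in which exponentiation may occur.

We write $\Box_T$ for formalized provability in $T$. We write $U\rhd V$ for ``$U$ interprets $V$'', and $\alpha\rhd_T\beta$ for $T+\alpha\rhd T+\beta$. For a translation $K$, the sentence $\psi^K$ is the translation of $\psi$ together with the statement that $K$ has a nonempty domain and respects the equality axioms. If $V$ is a single sentence, then $U\rhd V$ is a $\Sigma_1$ statement. We omit the usual marks for numerals.

\subsection{Which $\PRA$?}

As in \cite{BJJ}, we present $\PRA$ by iterated uniform $\Pi_2$-reflection, following Beklemishev \cite{Bek97,Bek03}. Let $F(x)$ be a $\Pi_2$ formula with
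\[
\EA\vdash F(x)\leftrightarrow\forall y{<}x\ \mathrm{RFN}_{\Pi_2}(\EA+F(y)).
\]
Put $E_s:=\EA+F(s)$ and $\PRA:=\bigcup_s E_s$. We use only the following properties. The first two are immediate, and the third is Parsons' theorem \cite{Par,Bek03}.

\begin{fact}\label{pra}\
\begin{enumerate}
\item $\EA\vdash F(x)\wedge y\le x\to F(y)$.
\item $\EA\vdash F(x+1)\wedge\alpha\to\Con(E_x+\alpha)$ for every $\Sigma_2$ sentence $\alpha$.
\item $\IS_1$ contains $\PRA$ and is $\Pi_2$-conservative over it.
\end{enumerate}
\end{fact}

\subsection{Cuts and consistency}

A \emph{cut} is a formula $J(x)$ that, provably in $\EA$, defines an initial segment containing $0$ and closed under successor, $+$, $\times$ and $\omega_1$. Every cut gives an interpretation of $\Sot$, and a finite intersection of cuts is a cut. If $J$ has these properties only in some stronger theory, we may replace it by ``if $J$ has these properties, then $J(x)$''.

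For $\sigma=\exists z\,\delta(z)$ with $\delta$ elementary, put $\sigma^J:=\exists z\,(J(z)\wedge\delta(z))$. When $\sigma$ says that $V$ is inconsistent, we write $\Con^J(V)$ for $\neg\sigma^J$. We need four published results.

\begin{fact}\label{tools}\
\begin{enumerate}
\item {\rm (Pudl\'ak \cite{Pud}; see \cite{Vis93}.)} For every sentence $\varphi$ implying $\EA$ there is a cut $J$ such that $\varphi$ proves that $J$ contains no cut-free refutation of $\varphi$.
\item {\rm (Interpretation existence; see \cite{Vis18}.)} $\Sot+\Con(V)\rhd V$.
\item {\rm (Feferman's theorem; see \cite{Vis14}.)} If $N$ interprets $\Sot$ in $U$, then $U\rhd U+(\neg\Con(U))^N$.
\item {\rm (Friedman--Goldfarb--Harrington; see \cite{Vis05}.)} If $T\supseteq\EA$ and $\sigma$ is a $\Sigma_1$ sentence, there is a sentence $\psi$ with $\EA\vdash\Box_T\psi\leftrightarrow\sigma\vee\Box_T\bot$.
\end{enumerate}
The constructions in {\rm (1)--(3)} are primitive recursive, and $\IS_1$ verifies them.
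\end{fact}

The next lemma says that a consistent sentence cannot force a false $\Sigma_1$ sentence to hold on every cut.

\begin{lemma}\label{cut}
Given a sentence $\varphi$ implying $\EA$ and a $\Sigma_1$ sentence $\sigma$, one can find a $\Pi_1$ sentence $\gamma$ and a cut $J$ such that
\begin{enumerate}
\item $\varphi\wedge\gamma\vdash\neg\sigma^J$;
\item if $\varphi$ is consistent and $\sigma$ is false, then $\varphi\wedge\gamma$ is consistent.
\end{enumerate}
The construction is primitive recursive, and $\IS_1$ verifies it.
\end{lemma}

\begin{proof}
Write $\sigma=\exists z\,\delta(z)$. By diagonalization choose $\gamma$ with
\[
\EA\vdash\gamma\leftrightarrow\forall z\,\bigl(\delta(z)\to\exists y{\le}z\ (y\text{ is a cut-free refutation of }\varphi\wedge\gamma)\bigr).
\]
Let $J$ be the cut of Fact \ref{tools}(1) for $\varphi\wedge\gamma$. Since $J$ is downward closed, (1) follows.

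Suppose that $\sigma$ is false and $\varphi\wedge\gamma$ is inconsistent. By cut elimination, $\varphi\wedge\gamma$ has a cut-free refutation $y_0$. Then $\EA$ proves that $y_0$ is such a refutation and that no $z<y_0$ satisfies $\delta$. So $\EA\vdash\gamma$, and $\varphi$ is inconsistent. Cut elimination and $\Sigma_1$-completeness are provable in $\IS_1$, so the argument can be carried out there.
\end{proof}

\section{Modal logics and semantics}

Modal formulas are built from variables and $\bot$ with the Boolean connectives, a unary $\Box$ and a binary $\rhd$. We write $\Diamond$ for $\neg\Box\neg$ and $A\equiv B$ for $(A\rhd B)\wedge(B\rhd A)$. The connective $\rhd$ binds more weakly than $\wedge$ and more strongly than $\to$.

A \emph{realization} $*$ over $T$ sends variables to sentences and reads $\Box$ and $\rhd$ as $\Box_T$ and $\rhd_T$. Put
\[
\IL(T):=\{A: T\vdash A^*\text{ for all }*\},\qquad
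\IL^+(T):=\{A:\mathbb N\models A^*\text{ for all }*\}.
\]
Only finitely many values of $*$ matter for a given $A$, so $\IL(T)$ is a $\Pi^0_2$ set. If $T$ is sound, then $\IL(T)\subseteq\IL^+(T)$.

For the base logic $\IL$ and its Veltman frames $\langle W,R,S\rangle$ we refer to \cite{BJJ}. Three schemata will concern us:
\[
\begin{array}{ll}
\pr{M} & A\rhd B\to A\wedge\Box C\rhd B\wedge\Box C,\\
\pr{P} & A\rhd B\to\Box(A\rhd B),\\
\pr{Z} & (A\equiv B)\to A\rhd A\wedge B.
\end{array}
\]
Beklemishev's principle is $\pr{M}$ with $A$ restricted to a class of essentially $\Sigma_2$ formulas. This class includes all Boolean combinations of boxed formulas. Zambella's principle is $\pr{Z}$ with $A$ and $B$ restricted to such Boolean combinations. Both restricted principles belong to $\IL(\PRA)$ \cite{BJJ}.

From the semantics we need one observation. A Veltman frame with no chain $xRyRz$ validates $\IL\pr{MP}$, because the frame conditions for $\pr{M}$ and $\pr{P}$ hold in it vacuously.

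\section{Beklemishev's principle at a fixed height}

For $n\ge1$ define
\begin{align*}
H_n&:=\Box^{n+1}\bot\wedge\neg\Box^n\bot,\\
A_n&:=\Box p\wedge\neg\Box q\wedge H_n,\\
\pr{D}_n&:=(A_n\rhd\neg\Box^{n+1}\bot)\to\Box\neg A_n.
\end{align*}
The formula $H_n$ says that the height is exactly $n$. Beklemishev's principle with $A=A_n$ and $C=\Box^n\bot$ yields $\pr{D}_n$, so every $\pr{D}_n$ is a principle of $\PRA$. We show that one further axiom can preserve any prescribed $\Pi^0_2$ set of them and destroy the rest.

\begin{theorem}\label{main}
For every $\Pi^0_2$ set $X$ of positive integers there is a theorem $\theta$ of $\IS_1$ such that $T=\PRA+\theta$ satisfies, for all $n\ge1$,
\[
n\in X\iff\pr{D}_n\in\IL(T)\iff\pr{D}_n\in\IL^+(T).
\]
\end{theorem}

The plan is as follows. If $n\notin X$, some consistent Boolean combination of $\Sigma_1$ sentences of height $n$ will make $T$ finitely axiomatizable, and this refutes $\pr{D}_n$. If $n\in X$, every instance of $\pr{D}_n$ must be provable, although $T$ will in general not prove that $n\in X$. So each instance has to get by on a finite part of this information. The following device provides that.

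\begin{lemma}\label{marks}
There is an elementary formula $\mu(x,s)$, read ``$s$ is a mark for $x$'', with these properties.
\begin{enumerate}
\item If $n\notin X$, there are only finitely many marks for $n$.
\item If $n\in X$, then for every elementary formula $\delta(z)$ with no other free variable,
\[
\EA\vdash\exists z\,\delta(z)\to\exists s\,\bigl(\mu(n,s)\wedge\exists z{\le}s\ \delta(z)\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an elementary $Q$ such that $n\in X$ iff $\forall d\,\exists y\,Q(n,d,y)$. Let $G(x,e,s)$ say that $e\le s$, that machine $e$ halts on the empty input within $s$ steps, and that $\forall d{\le}e\,\exists y{\le}s\ Q(x,d,y)$. Let $\mu(x,s)$ say that, for some $e\le s$, the number $s$ is the least one with $G(x,e,s)$.

If $n\notin X$, take $d$ with $\forall y\,\neg Q(n,d,y)$. Then $G(n,e,s)$ implies $e<d$, and each $e$ gives at most one mark. This proves (1).

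For (2), let $e$ be a machine that tests $\delta(0),\delta(1),\dots$ in turn and halts at the first success. Since $n\in X$ and $e$ is standard, $\EA$ proves $\forall d{\le}e\,\exists y{\le}s_0\ Q(n,d,y)$ for some standard $s_0$. Reason in $\EA$ and assume $\exists z\,\delta(z)$. Then $e$ halts, so $G(n,e,s)$ holds for some $s$. The least such $s$ is a mark for $n$. As $e$ halts within $s$ steps, it has found a witness $z\le s$.
\end{proof}

\begin{definition}\label{theta}
By diagonalization choose $\theta$ such that $\EA$ proves
\[
\theta\ \leftrightarrow\ \iota\vee\forall x{\ge}1\,\Bigl(\hgt(x)\to\exists s\,\bigl(\mu(x,s)\wedge F(s)\wedge\neg F(s+1)\bigr)\Bigr).
\]
Here $T:=\PRA+\theta$, and $\hgt(x)$ says that $x$ is the least number such that $T$ proves $\Box_T^x\bot$.
\end{definition}

So $\theta$ says that either $\IS_1$ holds, or the reflection hierarchy stops exactly at a mark for the present height, if that height exists and is positive.

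Clearly $\PRA\subseteq T\subseteq\IS_1$, so $T$ is sound. Write $\eta_n$ for the realization of $H_n$ over $T$. For standard $n\ge1$, $\EA$ proves $\hgt(n)\leftrightarrow\eta_n$. It also proves that at most one $x$ satisfies $\hgt(x)$. Hence
\begin{equation}\label{local}
\EA+\eta_n\vdash\ \theta\leftrightarrow\iota\vee\exists s\,\bigl(\mu(n,s)\wedge F(s)\wedge\neg F(s+1)\bigr).
\end{equation}
We keep $X$, $\theta$ and $T$ fixed in the next two sections.

\section{Arithmetical soundness of $\pr{D}_n$ for $n\in X$}

We first note that making the reflection hierarchy stop at $s$ costs no consistency strength.

\begin{lemma}\label{stop}
Let $\alpha$ be a $\Sigma_2$ sentence and $\sigma$ a $\Sigma_1$ sentence. Put $U_s:=E_s+\alpha+\neg F(s+1)$. Then
\[
\EA\vdash\forall s\,\bigl(F(s+1)\wedge\alpha\wedge(U_s\rhd\EA+\neg\sigma)\to\neg\sigma\bigr).
\]
\end{lemma}

\begin{proof}
Reason in $\EA$ and assume the three hypotheses. By Fact \ref{pra}(2), $E_s+\alpha$ is consistent. If $U_s$ were inconsistent, then $E_s+\alpha$ would prove $F(s+1)$. By Fact \ref{pra}(2) again it would prove its own consistency, contrary to the formalized second incompleteness theorem. So $U_s$ is consistent, and therefore so is $\EA+\neg\sigma$. By $\Sigma_1$-completeness, $\sigma$ is false.
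\end{proof}

\begin{lemma}\label{sound}
If $n\in X$, then $\PRA\vdash\pr{D}_n^*$ for every realization $*$ over $T$.
\end{lemma}

\begin{proof}
Put $\alpha:=A_n^*$ and $\sigma:=\Box_T^{n+1}\bot$. The sentence $\alpha$ is equivalent to a $\Sigma_2$ sentence, and it implies both $\eta_n$ and $\sigma$. Let $\delta(z)$ say that $z$ codes a translation $K$ together with a $T$-proof of
\[
\alpha\to(\EA\wedge\neg\sigma)^K.
\]
This is a fixed elementary formula, so Lemma \ref{marks}(2) applies to it.

Reason in $\PRA$ and assume $\alpha\rhd_T\neg\sigma$. Then $\exists z\,\delta(z)$. So there are a mark $s$ for $n$ and a $z\le s$ with $\delta(z)$. The proof coded in $z$ uses axioms $F(k)$ only for $k\le s$. By Fact \ref{pra}(1), therefore,
\[
E_s+\theta+\alpha\ \rhd\ \EA+\neg\sigma.
\]
Let $U_s$ be as in Lemma \ref{stop}. It proves $\eta_n$, $F(s)$ and $\neg F(s+1)$, and by $\Sigma_1$-completeness it proves $\mu(n,s)$. So $U_s\vdash\theta$ by \eqref{local}. Hence $U_s\rhd\EA+\neg\sigma$.

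This last statement is $\Sigma_1$, so $T$ proves it. Also $F(s+1)$ is an axiom of $T$. Lemma \ref{stop} now gives $\Box_T(\alpha\to\neg\sigma)$. As $\alpha$ implies $\sigma$, we obtain $\Box_T\neg\alpha$.
\end{proof}

\section{Failure of $\pr{D}_n$ for $n\notin X$}

When there are finitely many marks, we would like to forbid all further marks. We cannot simply add the true $\Pi_1$ sentence that does so, since it may contradict $\eta_n$. We forbid them only as far as the reflection hierarchy reaches.

\begin{lemma}\label{finite}
If $n\ge1$ and $n\notin X$, there is a $\Sigma_1$ sentence $\rho$ such that $T+\eta_n+\rho$ is consistent and is axiomatized by the single sentence $\iota\wedge\eta_n\wedge\rho$.
\end{lemma}

\begin{proof}
By Lemma \ref{marks}(1), some number $b$ bounds all marks for $n$. Choose a $\Sigma_1$ sentence $\rho$ such that $\EA$ proves
\[
\rho\leftrightarrow\exists t\,\Bigl(\neg\Con(E_t+\eta_n+\rho)\wedge\forall s{\le}t\,\bigl(\mu(n,s)\to s\le b\bigr)\Bigr).
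\]

Suppose that $\PRA+\eta_n+\rho$ is inconsistent. Then so is $E_t+\eta_n+\rho$ for some $t$. By the choice of $b$ this makes $\rho$ true, hence provable in $\EA$. So $T\vdash\neg\eta_n$, that is, $T\vdash\Box_T^{n+1}\bot\to\Box_T^n\bot$. L\"ob's theorem gives $T\vdash\Box_T^n\bot$, contrary to the soundness of $T$. Thus $\PRA+\eta_n+\rho$ is consistent. Since $\eta_n\wedge\rho$ is $\Sigma_2$, Fact \ref{pra}(3) shows that $\iota\wedge\eta_n\wedge\rho$ is consistent.

As $\iota$ implies $T$, it remains to derive $\iota$ in $T+\eta_n+\rho$. Reason in that theory and take $t$ as in $\rho$. Fact \ref{pra}(2), applied to $\eta_n\wedge\rho$, gives $\neg F(t+1)$. Suppose $\neg\iota$. By \eqref{local} there is a mark $s$ for $n$ with $F(s)$ and $\neg F(s+1)$. From $F(s)$ and $\neg F(t+1)$ we get $s\le t$, and so $s\le b$. But then $F(s+1)$ follows from the axiom $F(b+1)$, a contradiction.
\end{proof}

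\begin{lemma}\label{fail}
If $n\ge1$ and $n\notin X$, then $\pr{D}_n^*$ is false for some realization $*$ over $T$.
\end{lemma}

\begin{proof}
Take $\rho$ from Lemma \ref{finite} and put $\varphi:=\iota\wedge\eta_n\wedge\rho$. Let $T':=T+\neg\Box_T^{n+1}\bot$. This theory is sound, so $\neg\Con(T')$ is a false $\Sigma_1$ sentence. Lemma \ref{cut} gives a $\Pi_1$ sentence $\gamma$ and a cut $J$ such that $\varphi\wedge\gamma$ is consistent and proves $\Con^J(T')$. By Fact \ref{tools}(2), $\varphi\wedge\gamma$ interprets $T'$.

By Fact \ref{tools}(4), choose $p^*$ and $q^*$ such that $\EA$ proves
\[
\Box_Tp^*\leftrightarrow\rho\vee\Box_T\bot
\qquad\text{and}\qquad
\Box_Tq^*\leftrightarrow\neg\gamma\vee\Box_T\bot.
\]
Since $n\ge1$, the sentence $\eta_n$ implies $\neg\Box_T\bot$. So $A_n^*$ is equivalent to $\rho\wedge\gamma\wedge\eta_n$, and $T+A_n^*$ is axiomatized by $\varphi\wedge\gamma$. Thus $T+A_n^*$ is consistent and interprets $T'$. This says that $\pr{D}_n^*$ is false.
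\end{proof}

Lemmas \ref{sound} and \ref{fail}, with the soundness of $T$, prove Theorem \ref{main}.

\begin{corollary}\label{complete}
There is a theorem $\theta$ of $\IS_1$ such that $\IL(\PRA+\theta)$ is $\Pi^0_2$-complete, already in two variables. This logic is not recursively axiomatizable, and it is not the logic of any r.e.\ class of finite frames. The theory $\PRA+\theta$ is mutually interpretable with $\PRA$ and has the same $\Pi_2$ theorems.
\end{corollary}

\begin{proof}
Take $X$ to be $\Pi^0_2$-complete. The map $n\mapsto\pr{D}_n$ reduces $X$ to the $\Pi^0_2$ set $\IL(T)$. So $\IL(T)$ is neither r.e.\ nor co-r.e., while the logic of an r.e.\ class of finite frames is co-r.e.

The theory $\PRA+\neg\Con(\PRA)$ proves $\hgt(0)$, hence $\theta$. It is interpretable in $\PRA$ by Fact \ref{tools}(3). The last claim follows from Fact \ref{pra}(3).
\end{proof}

By Theorem \ref{main}, every set between $\IL(T)$ and $\IL^+(T)$ is $\Pi^0_2$-hard as well. So it does not help to let a stronger sound theory verify the principles.

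The proofs used only Fact \ref{pra} and the finite axiomatizability and soundness of $\IS_1$. They therefore remain valid if $F$ is defined by $\Pi_{k+1}$-reflection and $\IS_1$ is replaced by $\IS_k$. By \cite{Bek97,Bek03}, this gives the same results for the theories $\IS_k^R$ of the $\Sigma_k$ induction rule, for all $k\ge1$.

\section{Zambella's principle for arbitrary formulas}

Consider the following consequence of $\pr{Z}$, with no restriction on $A$ and $B$:
\[
\pr{Z}^\circ\qquad (A\equiv B)\wedge\Diamond B\to\Diamond(A\wedge B).
\]
It says that consistent, mutually interpretable extensions are jointly consistent.

\begin{lemma}\label{indep}
$\IL\pr{MP}\nvdash\pr{Z}^\circ$.
\end{lemma}

\begin{proof}
Take a root $w$ with two $R$-successors $a$ and $b$, both endpoints. Let $S_w$ be the total relation on $\{a,b\}$, and let $p$ hold at $a$ only. The frame has no chain $xRyRz$. At $w$ the formulas $p\equiv\neg p$ and $\Diamond\neg p$ hold, and $\Diamond(p\wedge\neg p)$ fails.
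\end{proof}

\begin{theorem}\label{zam}
There is a polynomial-time axiomatized theory $V$ with $\IS_1\subseteq V\subseteq\PA$ for which $\IS_1$ proves the following. For all sentences $\alpha$ and $\beta$, if $V+\alpha$ and $V+\beta$ are mutually interpretable, then $V+\beta$ interprets every finite subtheory of $V+\alpha+\beta$.
\end{theorem}

We obtain $V$ as the union of an increasing sequence of sentences $\tau_s$. At stage $s$ we strengthen the theory under one assumption $\beta_s$ and leave it unchanged under $\neg\beta_s$. The new strength is placed on a cut so short that it is of no use to any translation considered so far.

Fix a primitive recursive list $\beta_0,\beta_1,\dots$ in which, provably in $\IS_1$, every sentence occurs unboundedly often. Put $\tau_0:=\iota$. Given $\tau_0,\dots,\tau_s$, let $\Gamma_s$ be the finite set of all sentences
\[
\alpha\wedge\neg(\tau_t\wedge\beta)^K,
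\]
where $t\le s$ and the codes of $\alpha$, $\beta$ and $K$ are at most $s$. For each $\chi\in\Gamma_s$, apply Lemma \ref{cut} to the sentence $\tau_s\wedge\chi$ and the $\Sigma_1$ sentence $\neg\Con(\tau_s\wedge\beta_s)$. This gives $\gamma_\chi$ and $J_\chi$. Let $I_s$ be the intersection of the cuts $J_\chi$, or the trivial cut if $\Gamma_s$ is empty. Put
\[
\tau_{s+1}:=\tau_s\wedge\bigl(\beta_s\to\Con^{I_s}(\tau_s\wedge\beta_s)\bigr).
\]
The sequence is primitive recursive. Let $V$ be axiomatized by the $\tau_s$, padded by Craig's trick to form a polynomial-time set. Since $\PA$ proves $\psi\to\Con(\psi)$ for every sentence $\psi$, induction on $s$ gives $\PA\vdash\tau_s$. So $\IS_1\subseteq V\subseteq\PA$.

\begin{lemma}[in $\IS_1$]\label{descend}
Suppose that $K$ interprets $V+\beta$ in $V+\alpha$, and that the codes of $K$, $\alpha$ and $\beta$ are at most $s$. Then $K$ interprets $\tau_s\wedge\beta$ in $\tau_s\wedge\alpha$.
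\end{lemma}

\begin{proof}
We first show that if $\chi\in\Gamma_t$ is consistent with $\tau_t$, then it is consistent with $\tau_{t+1}$. If $\tau_t\wedge\beta_t$ is inconsistent, then $\tau_{t+1}$ is equivalent to $\tau_t$. Otherwise Lemma \ref{cut} shows that $\tau_t\wedge\chi\wedge\gamma_\chi$ is consistent and proves $\Con^{J_\chi}(\tau_t\wedge\beta_t)$. As $I_t\subseteq J_\chi$, it proves $\tau_{t+1}$.

Now let $\chi:=\alpha\wedge\neg(\tau_s\wedge\beta)^K$. This sentence lies in $\Gamma_t$ for every $t\ge s$. If it were consistent with $\tau_s$, then by $\Pi_1$-induction it would be consistent with every $\tau_t$, and so with $V$. But $V$ refutes $\chi$ by assumption. Hence $\tau_s$ refutes $\chi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zam}]
Reason in $\IS_1$. Let $K$ interpret $V+\beta$ in $V+\alpha$, and let $L$ interpret $V+\alpha$ in $V+\beta$. Take any $s$ with $\beta_s=\beta$ that bounds the codes of $K$, $L$, $\alpha$ and $\beta$. Put $U:=\tau_s\wedge\beta$. Lemma \ref{descend}, at $s$ and at $s+1$, gives
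\[
L:\ U\rhd\tau_s\wedge\alpha,\qquad
K:\ \tau_{s+1}\wedge\alpha\rhd\tau_{s+1}\wedge\beta.
\]
By the definition of $\tau_{s+1}$,
\[
\tau_s\wedge\neg\beta\vdash\tau_{s+1},\qquad
\tau_{s+1}\wedge\beta\vdash\Con^{I_s}(U).
\]
Composing $L$, $K$ and $I_s$, we obtain an interpretation $N_0$ of $\Sot+\Con(U)$ in $U+\neg\beta^L$.

Define $N$ by cases: it is $N_0$ if $\neg\beta^L$, and the identity otherwise. Then $N$ interprets $\Sot$ in $U$, and
\[
U\vdash(\neg\Con(U))^N\to\beta^L.
\]
By Fact \ref{tools}(3), $U$ interprets $U+\beta^L$. This theory in turn interprets $\tau_s\wedge\alpha\wedge\beta$ by $L$. So $V+\beta$ interprets $\tau_s\wedge\alpha\wedge\beta$ for unboundedly many $s$.
\end{proof}

\begin{corollary}\label{orey}
The logic $\IL(V)$ contains $\pr{Z}^\circ$, so $\IL(V)\not\subseteq\IL\pr{MP}$. No consistent finite extension of $V$ has an Orey sentence.
\end{corollary}

\begin{proof}
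In the situation of Theorem \ref{zam}, an inconsistency of $V+\alpha+\beta$ lies in a finite subtheory, and so yields an inconsistency of $V+\beta$. This argument takes place in $\IS_1$, so $\pr{Z}^\circ\in\IL(V)$. Now use Lemma \ref{indep}. If $\omega$ is an Orey sentence for $V+\psi$, then $V+\psi+\omega$ and $V+\psi+\neg\omega$ are mutually interpretable and jointly inconsistent. So both are inconsistent, and so is $V+\psi$.
\end{proof}

\section{Delimitation of the logics $\IL(T)$}

Let us collect what follows about the logics of sound extensions of $\PRA$. All of them have $\mathbf{GL}$ as their $\Box$-fragment. All of them are $\Pi^0_2$, and Corollary \ref{complete} shows that this bound is attained. Taking $X=\{n\}$ in Theorem \ref{main}, for $n=1,2,\dots$, gives infinitely many pairwise incomparable logics. Each belongs to a finite extension of $\PRA$ inside $\IS_1$.

By Corollary \ref{orey}, $\IL\pr{MP}$ is not an upper bound for the family. Lemma \ref{cut} also shows that the family has no greatest member.

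\begin{theorem}
No sound r.e.\ extension $T$ of $\PRA$ validates both $\pr{M}$ and $\pr{P}$.
\end{theorem}

\begin{proof}
Suppose that $T$ does, so that all instances of both are true. Let $T_t$ be the conjunction of $\EA$ and the axioms of $T$ below $t$. By the second incompleteness theorem, $T_t\wedge\Box_T\bot$ is consistent. Apply Lemma \ref{cut} to it and to the false sentence $\neg\Con(T+\neg\Box_T\bot)$, obtaining $\gamma_t$. Then $T_t\wedge\Box_T\bot\wedge\gamma_t$ is consistent and interprets $T+\neg\Box_T\bot$. By $\pr{M}$ with $C=\bot$, the theory $T+\Box_T\bot+\gamma_t$ is inconsistent.

By $\pr{P}$ and soundness, $\alpha\rhd_T\beta$ holds exactly when $T$ proves it, so this relation is r.e. The recursion theorem gives a machine $e$ that halts iff $\alpha\rhd_T\beta$, where
\begin{align*}
\beta&:=\Box_T\bot\wedge\exists t\,(e\text{ halts in exactly $t$ steps and $\gamma_t$ is true}),\\
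\alpha&:=\forall t\,\bigl(e\text{ does not halt in fewer than $t$ steps}\to\Con(T_t\wedge\beta)\bigr).
\end{align*}
If $e$ never halts, $T+\alpha$ proves the consistency of every finite subtheory of $T+\beta$. Then $\alpha\rhd_T\beta$ by the Orey--H\'ajek theorem \cite[Section 2.2]{BJJ}, a contradiction. So $e$ halts, say in $t$ steps, and $\EA\vdash\beta\leftrightarrow\Box_T\bot\wedge\gamma_t$. Now $\alpha$ is true, so $T+\alpha$ is consistent, while $T+\beta$ is inconsistent. This contradicts $\alpha\rhd_T\beta$.
\end{proof}

Several questions remain. Theorem \ref{zam} gives only local interpretability in its conclusion, and we do not know whether a sound theory can validate the full schema $\pr{Z}$. Nor do we know whether $\pr{Z}^\circ$ and $\pr{P}$ can hold in the same sound theory. Finally, the stability theorem of \cite{BV} does not cover $\PRA$, and one may ask whether the $\Pi_1$-conservativity logic of one of its finite extensions can be $\Pi^0_2$-complete.

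\end{document}
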